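\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\coNPpoly}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}

\title{Linear Approximate Kernels for Directed Maximum Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Directed Maximum Leaf Out-Branching} problem asks for a spanning
out-tree with as many leaves as possible. When the root is prescribed, the best
published kernel has $O(k^2)$ vertices, and Daligault and Thomass\'e asked for a
linear one. We answer their question up to a factor $1+\eps$ in the number of
leaves. We show that
\begin{itemize}
\item for every $\eps>0$, the rooted problem has a $(1+\eps)$-approximate kernel
with $O(k/\eps)$ vertices on all digraphs;
\item this kernel can be given bounded in-degree, and hence $O_\eps(k)$ arcs,
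whereas an exact kernel needs $k^{2-o(1)}$ bits unless $\coNPpoly$;
\item for some $\alpha>1$, the unrooted problem has no $\alpha$-approximate
kernel of polynomial size, even on strongly connected digraphs, unless
$\coNPpoly$.
\end{itemize}
The upper bounds rest on an arc-exchange argument and on the fact that only
vertex cuts of bounded size matter for the number of leaves, up to a small
additive error.
\end{abstract}

\section{Introduction}\label{introsec}

An {\em out-branching} of a digraph $D$ is a spanning tree whose arcs all point
away from one vertex, the {\em root}. Its vertices of out-degree zero are
{\em leaves}, and the others are {\em internal}. In {\sc Directed Maximum Leaf
Out-Branching} (DMLOB) one looks for an out-branching with the largest number of
leaves. In {\sc Rooted} DMLOB the root is part of the input. The parameter $k$ is
the number of leaves sought.

Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{AFGKS} solved the problem on
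strongly connected digraphs in time $2^{O(k\log^2k)}n^{O(1)}$. They showed that a
digraph with no $k$-leaf solution has a simple structure: its underlying graph
has small pathwidth. Bonsma and Dorn \cite{BD} extended fixed-parameter
tractability to all digraphs, and single-exponential algorithms followed
\cite{KLR,DGKY}.

Attention then moved from how simple such a digraph is to how small it can be
made in polynomial time. Binkele-Raible et al.~\cite{BFFLSV} proved that DMLOB
has no polynomial kernel unless $\coNPpoly$, and that {\sc Rooted} DMLOB has a
kernel with $O(k^3)$ vertices. Daligault and Thomass\'e \cite{DT} reduced this to
$O(k^2)$ vertices and gave a 92-approximation. Both \cite{DT} and \cite{DGKY} ask
whether $O(k)$ vertices suffice. This is known for acyclic digraphs \cite{DGKY}
and for digraphs excluding a fixed minor \cite{BKPS}. In general, the obstacle is
formed by long paths of 2-cycles that send arcs to the rest of the digraph.
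Recently Kundu, Panolan, Saurabh, Xue and Zehavi \cite{KPSXZ} used the structure
of the quadratic kernel to replace one instance by several smaller ones, on the
way to a conditional subexponential algorithm.

We study the question for the approximate kernels of Lokshtanov, Panolan,
Ramanujan and Saurabh \cite{LPRS}, and obtain the following results.

\medskip
\noindent\textbf{Linear kernels.} Let $\ell$ be the optimum of an instance of
{\sc Rooted} DMLOB. We compute a single digraph with $O(\ell/\eps)$ vertices and
in-degree $2^{O(\eps^{-4})}$ whose optimum is at least $(1-\eps)\ell$, and whose
solutions lift without loss (Theorem~\ref{mainth}). This gives a
$(1+\eps)$-approximate kernel that is linear in both vertices and arcs
(Corollary~\ref{cor:kernel}). The bound on the number of arcs cannot be matched
by an exact kernel unless $\coNPpoly$ (Remark~\ref{rem:exact}).

\noindent\textbf{Combinatorial bounds.} A vertex set contains the internal
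vertices of an out-branching exactly when it meets every vertex cut. We show that
a set meeting the cuts of size at most $t^2$ can be extended to meet all cuts by
adding at most $5n/t$ vertices (Lemma~\ref{smallcuts}). We combine this with the
fault-tolerant reachability subgraphs of Baswana, Choudhary and Roy \cite{BCR}.
It follows that every rooted digraph has a spanning subdigraph of bounded
in-degree with almost the same optimum (Theorem~\ref{sparseth}).

\noindent\textbf{The role of the root.} Approximation does not remove the
kernelization barrier for the unrooted problem of \cite{AFGKS}
(Theorem~\ref{lowerth}). The proof is a gap version, in the spirit of
\cite{LPRS}, of the composition used in \cite{BFFLSV}.

\medskip
These results fall short of a full answer to the question of \cite{DT}, since our
kernel is not exact. They also do not improve the polynomial-time approximation
ratio.

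\section{Preliminaries}\label{prelim}

Digraphs have no loops or parallel arcs, but they may have 2-cycles. A
{\em rooted digraph} $D$ has at least two vertices and a vertex $r$ of in-degree
zero from which every vertex is reachable. Its out-branchings are rooted at $r$,
and $\ell(D)$ is their maximum number of leaves. In an instance of {\sc Rooted}
DMLOB the arcs entering the root can be deleted, so we consider rooted digraphs
only.

For a nonempty set $U\subseteq V(D)\setminus\{r\}$, let $N^-_D(U)$ be the set of
vertices outside $U$ with an out-neighbor in $U$. The sets $N^-_D(U)$ are the
{\em cuts} of $D$. A {\em backbone} is a set of vertices that contains $r$ and
meets every cut. For a vertex set $I$, let $D_I$ be the spanning subdigraph
formed by the arcs with tail in $I$. A set $I\ni r$ is a backbone exactly when
every $U$ is entered by an arc of $D_I$. This gives the following.

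\begin{fact}\label{backbone}
For $I\ni r$ the following are equivalent:
(i) $I$ is a backbone;
(ii) every vertex is reachable from $r$ by a path whose non-final vertices lie
in $I$;
(iii) some out-branching has all its internal vertices in $I$.
Hence $\ell(D)=|V(D)|-\min|I|$, the minimum being over all backbones.
\end{fact}

A vertex $x\ne r$ is a {\em cut vertex} if some vertex of $D-x$ is not reachable
from $r$ in $D-x$. We call $D$ {\em reduced} if it has no cut vertex, $r$ has at
least two out-neighbors, and $r$ is the only in-neighbor of each of them. A
vertex $v$ is {\em special} if its in-degree is at least 3, or if it has an
in-neighbor that is not an out-neighbor.

\begin{proposition}[\cite{DT}]\label{DTprop}
A reduced digraph $D$ has at most $30\,\ell(D)$ special vertices. For every rooted
digraph $D$, an out-branching with at least $\ell(D)/92$ leaves can be found in
polynomial time.
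\end{proposition}

A family of sets is {\em laminar} if any two members are disjoint or nested. We
use Fulkerson's min--max theorem in its laminar form, see
\cite[Chapter~52]{Schrijver}.

\begin{proposition}[\cite{Fulkerson}]\label{fulk}
Give each arc $a$ of a rooted digraph a cost $c(a)\in\{0,1\}$. The minimum cost of
an out-branching equals the maximum size of a laminar family of nonempty subsets
of $V\setminus\{r\}$ such that each arc $a$ enters at most $c(a)$ members.
\end{proposition}

\begin{proposition}[\cite{BCR}]\label{ftrs}
Given a digraph $D$ on $n$ vertices, a vertex $r$ and an integer $K\ge1$, one can
compute in time $2^Kn^{O(1)}$ a spanning subdigraph $H$ of maximum in-degree at
most $2^K$ with the following property. For every set $F$ of at most $K$ arcs,
the same vertices are reachable from $r$ in $D-F$ and in $H-F$.
\end{proposition}

Following \cite{LPRS}, the {\em value} of an out-branching with $p$ leaves in an
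instance $(D,k)$ is $\min\{p,k+1\}$. An {\em $\alpha$-approximate kernel} consists
of two polynomial-time algorithms. The first maps $(D,k)$ to an instance
$(D',k')$ whose size is bounded by a function of $k$. The second is given both
instances and a solution of $(D',k')$. For every $c\ge 1$, if that solution is
$c$-approximate, it returns an $\alpha c$-approximate solution of $(D,k)$.

For the lower bound we need two more results. The first follows from the PCP
theorem. Here $\tau(G)$ is the vertex cover number of $G$.

\begin{proposition}[\cite{ALMSS,PY}]\label{gapvc}
There are constants $\Delta$ and $0<\gamma<1$ such that, given a graph $G$ of
maximum degree at most $\Delta$ and an integer $\beta$, it is NP-hard to
distinguish $\tau(G)\le\beta$ from $\tau(G)>\beta+\gamma|V(G)|$.
\end{proposition}

In an {\em oracle communication protocol}, a polynomial-time player who holds the
input talks to a computationally unbounded player who does not. The {\em cost} is
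the number of bits sent by the first player.

\begin{proposition}[\cite{DvM}]\label{cwl}
Let $L$ be a language and $t$ a polynomial. Suppose that a protocol of cost
$O(t(s)\log t(s))$ decides whether at least one of $t(s)$ given strings of length
$s$ lies in $L$. Then $L\in\mathrm{coNP}/\mathrm{poly}$.
\end{proposition}

\section{Exchanging Arcs on Bipaths}\label{bipaths}

We say that $D'$ {\em lifts to} $D$ if every out-branching of $D'$ can be turned
in polynomial time into an out-branching of $D$ with at least as many leaves. The
first lemma is from \cite{DT}. We include its short proof.

\begin{lemma}\label{normal}
From a rooted digraph $D$ one can compute in polynomial time a rooted digraph
$D'$ that lifts to $D$, satisfies $\ell(D')=\ell(D)$, and is reduced or has two
vertices.
\end{lemma}
\begin{proof}
If $ry$ is an arc, delete all other arcs entering $y$. By
Fact~\ref{backbone}(ii), the backbones do not change.

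If $x$ is a cut vertex, delete it and add all arcs $vz$ with $v\in N^-(x)$,
$z\in N^+(x)$ and $v\neq z$. Every old backbone contains $x$, and removing $x$
from it gives a new backbone, since paths can skip $x$. Conversely, let $I$ be a
new backbone. Paths of the new digraph expand to walks of the old one, so every
vertex other than $x$ is reached through $I\cup\{x\}$. The walk to a vertex
separated by $x$ passes through $x$, so $x$ is reached too. Thus $I\cup\{x\}$ is
an old backbone, and the optimum is unchanged.

Apply both operations as long as they change the digraph. If at least three
vertices remain, then $r$ has two out-neighbors, because a unique out-neighbor
would be a cut vertex. \qed
\end{proof}

Let $D$ be reduced, and let $s$ be its number of special vertices. The
out-neighbors of $r$ are special. A vertex $v\ne r$ that is not special has
exactly two in-neighbors, since a unique one would be a cut vertex. Both are also
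out-neighbors of $v$. So every arc between two such vertices lies in a 2-cycle,
and these vertices induce a disjoint union of paths of 2-cycles. (A cycle of them
could not be reached from $r$.) We call these components {\em bipaths}.

For a bipath $x_1x_2\ldots x_m$ there are special vertices $x_0$ and $x_{m+1}$
such that
\[
N^-(x_i)=\{x_{i-1},x_{i+1}\}\qquad (1\le i\le m).
\]
All arcs that leave a bipath end in special vertices, and there may be many such
arcs.

Let $T$ be an out-branching. If $i<m$ and $x_i$ has parent $x_{i+1}$, then
$x_{i+1}$ has parent $x_{i+2}$. Hence there is a unique $j\in\{0,\ldots,m\}$, the
{\em index} of the bipath in $T$, such that $x_i$ has parent $x_{i-1}$ for
$i\le j$ and parent $x_{i+1}$ for $i>j$. Only $x_j$ and $x_{j+1}$ can be leaves,
so a bipath contains at most two leaves.

A deepest vertex of a bipath in $T$ is a leaf or the parent of a special vertex.
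Together with Proposition~\ref{DTprop}, this gives the next fact.

\begin{fact}\label{fewbipaths}
$D$ has at most $s+\ell(D)\le31\,\ell(D)$ bipaths.
\end{fact}

Fix an even integer $q\ge2$. A bipath $x_1\ldots x_m$ is {\em long} if
$m\ge2q+2$, and its {\em middle} is then $\{x_{q+1},\ldots,x_{m-q}\}$. Let $D^q$
be obtained from $D$ by contracting every middle to one vertex, and deleting loops
and duplicate arcs. This may change the optimum. The next lemma shows that the
change is small.

\begin{lemma}\label{shorten}
The digraph $D^q$ lifts to $D$, has at most $62(q+1)\ell(D)$ vertices, and
satisfies
\[
\ell(D^q)\ \ge\ \ell(D)-\frac{4s}{q}\ \ge\ \Bigl(1-\frac{120}{q}\Bigr)\ell(D).
\]
\end{lemma}
\begin{proof}
By Fact~\ref{fewbipaths}, $D^q$ has at most
$1+30\,\ell(D)+31(2q+1)\ell(D)\le62(q+1)\ell(D)$ vertices.

Consider an out-branching of $D^q$ and a contracted middle $z$. The parent of $z$
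is $x_q$ or $x_{m-q+1}$, say $x_q$. Replace $z$ by the path
$x_{q+1}\ldots x_{m-q}$, and attach each child of $z$ to a vertex of this path
that has an arc to it. If $z$ was a leaf, then $x_{m-q}$ is a leaf. All other
leaves remain leaves. Thus $D^q$ lifts to $D$.

Now let $T$ be an out-branching of $D$ with $\ell(D)$ leaves. We treat the long
bipaths one at a time, and change $T$ so that each has index less than $q$ or
greater than $m-q$. Only vertices of the current bipath will receive new parents.

Suppose that the current bipath has index $j$ with $q\le j\le m-q$. The vertices
$x_1$ and $x_m$ cannot be ancestors of each other. By symmetry we may assume that
$x_m$ is not an ancestor of $x_1$. The vertices $x_{j+1},\ldots,x_m$ lie in the
subtree of $x_m$, so none of them is an ancestor of $x_1$. The tree path from
$x_1$ to $x_j$ is $x_1\ldots x_j$, so none of them is an ancestor of $x_j$
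either.

For $m-q<c<m$, let $T_c$ be obtained from $T$ by making $x_{i-1}$ the parent of
$x_i$ for all $j<i\le c$. The path from $r$ to $x_j$ is untouched, so
$x_{j+1},\ldots,x_c$ are reachable in $T_c$. From any other vertex, the old parent
pointers lead to $r$ or to one of these vertices. Hence $T_c$ is an out-branching
in which the bipath has index $c$. It has the same leaves as $T$ outside the
bipath. There are two cases.
\begin{itemize}
\item[(a)] For some $c$ with $m-q<c<m$, neither $x_c$ nor $x_{c+1}$ is the parent
of a special vertex. Replace $T$ by $T_c$. Both vertices are now leaves, so the
number of leaves does not decrease.
\item[(b)] There is no such $c$. Then at least $q/2$ of the last $q$ vertices of
the bipath are parents of special vertices. Replace $T$ by $T_{m-1}$. At most two
leaves are lost.
\end{itemize}
Each special vertex has one parent, and this parent never changes. So case (b)
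occurs for at most $2s/q$ bipaths, and at most $4s/q$ leaves are lost in total.

In the final tree, every middle is a directed path that contains no leaf.
Contracting these paths gives an out-branching of $D^q$ with the same leaves. The
last inequality of the lemma follows from Proposition~\ref{DTprop}. \qed
\end{proof}

\section{Combinatorial Bounds}\label{bounds}

The digraph $D^q$ may still have quadratically many arcs. A standard certificate
for rooted connectivity does not remove this problem. It preserves the sizes of
minimum cuts, but it may create new small cuts that a good backbone misses. We
therefore need to know which cuts matter.

\begin{lemma}\label{smallcuts}
Let $H$ be a rooted digraph on $n$ vertices and let $t\ge1$ be an integer. If a set
$I\ni r$ meets every cut of size at most $t^2$, then $I$ is contained in a
backbone of size at most $|I|+5n/t$.
\end{lemma}
\begin{proof}
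For $J\supseteq I$, a {\em source} of $H_J$ is a strong component other than
$\{r\}$ that no arc of $H_J$ enters. Let $\Phi(J)$ be the number of strong
components of $H_J$ plus the number of its sources. Then $0\le\Phi(J)\le2n$.

We claim that if $u\notin J$ belongs to $N^-_H(C)$ for $p$ sources $C$ of $H_J$,
then
\begin{equation}\label{drop}
\Phi(J\cup\{u\})\le\Phi(J)-p.
\end{equation}
The vertex $u$ has no out-arcs in $H_J$, so $\{u\}$ is a strong component. It is
not one of the $p$ sources. Every new cycle passes through $u$. Hence the only
change in the strong components is that some of them merge with $\{u\}$ into one
component $C_u$.

Suppose that $a$ of the $p$ sources merge. Then the number of components drops by
at least $a$. The other $p-a$ sources are now entered from $u$, and they stop
being sources. The only possible new source is $C_u$. If $C_u$ is a source, then
no arc of $H_J$ enters it, so it contains an old source, which it replaces. The
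number of sources therefore drops by at least $p-a$. This proves (\ref{drop}).

Start with $J=I$. As long as some $u\notin J$ belongs to $N^-_H(C)$ for at least
$t$ sources $C$, add $u$ to $J$. By (\ref{drop}), at most $2n/t$ vertices are
added. Let $\sigma$ be the number of sources at the end. For each source $C$, the
cut $N^-_H(C)$ misses $J$, so it has more than $t^2$ vertices. Each vertex lies in
this cut for fewer than $t$ sources. Thus $\sigma t^2\le nt$, that is,
$\sigma\le n/t$.

Give cost 0 to the arcs with tail in $J$ and cost 1 to all other arcs. Let
$\cal F$ be a maximum laminar family as in Proposition~\ref{fulk}. No arc of $H_J$
enters a member $U$ of $\cal F$. So $U$ contains a source, and $|N^-_H(U)|>t^2$.

View $\cal F$ as a forest ordered by inclusion. Its minimal members are disjoint,
so there are at most $\sigma$ of them. Consequently at most $\sigma$ members have
two or more children.

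Let $W$ be a member with exactly one child $U$. An arc from outside $W$ into $U$
would enter two members, which is not allowed. Hence
$N^-_H(U)\subseteq W\setminus U$, and $|W\setminus U|>t^2$. The sets
$W\setminus U$ are pairwise disjoint for different such $W$. So at most $n/t^2$
members have exactly one child.

It follows that $|{\cal F}|\le2\sigma+n/t^2\le3n/t$. By Proposition~\ref{fulk},
some out-branching has at most $3n/t$ arcs with tail outside $J$. Adding these
tails to $J$ gives the required backbone. \qed
\end{proof}

\begin{theorem}\label{sparseth}
Let $D$ be a rooted digraph on $n$ vertices and let $t\ge1$ be an integer. One can
compute in time $2^{t^2}n^{O(1)}$ a spanning rooted subdigraph $H$ of maximum
in-degree at most $2^{t^2}$ such that
\[
\ell(H)\ge\ell(D)-5n/t.
\]
\end{theorem}
\begin{proof}
Replace each vertex $v$ by an arc $v^-v^+$, and each arc $uv$ by $u^+v^-$. Apply
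Proposition~\ref{ftrs} to this digraph, with source $r^-$ and $K=t^2$. Let $H$
consist of the arcs $uv$ for which $u^+v^-$ is retained. Its in-degrees are at
most $2^K$. Taking $F=\{z^-z^+:z\in Z\}$ gives the following property.
\begin{itemize}
\item[$(*)$] Let $|Z|\le K$. If $D$ has a path from $r$ to $v$ with no non-final
vertex in $Z$, then so does $H$.
\end{itemize}
With $Z=\emptyset$, this shows that $H$ is rooted.

Let $I$ be a minimum backbone of $D$. We claim that $I$ meets every cut
$Z=N^-_H(U)$ of $H$ with $|Z|\le K$. Suppose not, and take $v\in U$. By
Fact~\ref{backbone}, $D$ has a path from $r$ to $v$ whose non-final vertices lie
in $I$, and hence outside $Z$. By $(*)$, $H$ also has a path from $r$ to $v$ with
no non-final vertex in $Z$. But the vertex just before this path first enters $U$
belongs to $Z$, a contradiction.

By Lemma~\ref{smallcuts}, $H$ has a backbone of size at most $|I|+5n/t$. The
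theorem now follows from Fact~\ref{backbone}. \qed
\end{proof}

The error in Theorem~\ref{sparseth} is proportional to $n$. It becomes a relative
error once Lemma~\ref{shorten} has made $n$ proportional to the optimum.

\section{Kernelization Algorithms and Their Limits}\label{kernels}

\begin{theorem}\label{mainth}
Let $0<\eps\le1$. Given a rooted digraph $D$ on $n$ vertices, one can compute in
time $2^{O(\eps^{-4})}n^{O(1)}$ a rooted digraph $H$ such that
\begin{enumerate}
\item[(a)] $H$ has $O(\ell(D)/\eps)$ vertices and maximum in-degree
$2^{O(\eps^{-4})}$;
\item[(b)] $H$ lifts to $D$;
\item[(c)] $\ell(H)\ge(1-\eps)\ell(D)$.
\end{enumerate}
If the bound on the in-degree is dropped, the running time is $n^{O(1)}$,
independently of $\eps$.
\end{theorem}
\begin{proof}
Put $\ell=\ell(D)$. By Lemma~\ref{normal} we may assume that $D$ is reduced, since
a digraph with two vertices can be returned as it is. Let $q$ be the least even
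integer with $q\ge240/\eps$. By Lemma~\ref{shorten}, the digraph $D^q$ lifts to
$D$, has at most $62(q+1)\ell$ vertices, and satisfies
$\ell(D^q)\ge(1-\eps/2)\ell$. This proves the last sentence of the theorem.

Apply Theorem~\ref{sparseth} to $D^q$ with
$t=\lceil620(q+1)/\eps\rceil=O(\eps^{-2})$, and let $H$ be the result. Then (a)
holds. Every out-branching of $H$ is an out-branching of $D^q$, which gives (b).
Finally,
\[
\ell(H)\ \ge\ \Bigl(1-\frac\eps2\Bigr)\ell-\frac{5\cdot62(q+1)\ell}{t}
\ \ge\ (1-\eps)\ell,
\]
which is (c). \qed
\end{proof}

\begin{corollary}\label{cor:kernel}
For every fixed $0<\eps\le1$, {\sc Rooted} DMLOB has a $(1+\eps)$-approximate
kernel with $O(k/\eps)$ vertices and $2^{O(\eps^{-4})}k$ arcs.
\end{corollary}
\begin{proof}
Run the algorithm of Proposition~\ref{DTprop}. If it finds an out-branching with
more than $k$ leaves, that solution has the largest possible value. In this case
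output a trivial instance, and return the solution when asked to lift.

Otherwise $\ell(D)\le92k$. Output $(H,k)$, where $H$ is given by
Theorem~\ref{mainth} with $\eps/(1+\eps)$ in place of $\eps$. A $c$-approximate
solution of $(H,k)$ lifts to a solution of value at least
\[
\frac{\min\{\ell(H),k+1\}}{c}\ \ge\ \frac{\min\{\ell(D),k+1\}}{(1+\eps)c},
\]
as required. \qed
\end{proof}

\begin{remark}\label{rem:exact}
This kernel takes $O_\eps(k\log k)$ bits. For any $\delta>0$, an exact kernel with
$O(k^{2-\delta})$ bits would imply $\coNPpoly$. Indeed, Jansen and Pieterse
\cite{JP} proved that this follows if {\sc Dominating Set} on $N$-vertex graphs
can be compressed in polynomial time to $O(N^{2-\delta})$ bits. Given such a graph
$G$, take a root $r$, the vertices of $G$, and a copy $v'$ of each vertex $v$. Add
the arcs $rv'$, and the arcs $v'w$ for $w$ in the closed neighborhood of $v$. The
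optimum of this rooted digraph is $2N$ minus the domination number of $G$.
\end{remark}

We now turn to the problem without a prescribed root. As in \cite{AFGKS}, we write
$\ell_s(D)$ for its optimum.

\begin{theorem}\label{lowerth}
There is a constant $\alpha>1$ such that DMLOB on strongly connected digraphs has
no $\alpha$-approximate kernel of polynomial size, unless $\coNPpoly$.
\end{theorem}
\begin{proof}
Let $G$ be a graph with vertices $v_1,\ldots,v_a$ and edges $e_1,\ldots,e_b$,
where $b\ge1$. The {\em block} of $G$ consists of the directed path
\[
e_1\,e_2\ldots e_b\,v_1\,v_2\ldots v_a\,\rho,
\]
the arcs $\rho v_i$ for all $i$, and the arcs $v_ie_j$ for $v_i\in e_j$. All the
added arcs point backward along the path.

Let $G_1,\ldots,G_p$ be graphs with the same $a$ and $b$, where $p\ge2$. Arrange
their blocks cyclically, and add an arc from the last vertex of each block to the
first vertex of the next. The resulting digraph $D$ is strongly connected. We
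claim that, with $\tau=\min_i\tau(G_i)$,
\begin{equation}\label{compose}
a+b-\tau\ \le\ \ell_s(D)\ \le\ a+b-\tau+4.
\end{equation}

For the lower bound, take a graph $G_i$ with $\tau(G_i)=\tau$ and choose the
vertex $\rho$ of its block as the root. Make $\rho$ the parent of
$v_1,\ldots,v_a$, and attach every $e_j$ to a vertex of a minimum vertex cover.
Reach all other blocks by one path from $\rho$.

For the upper bound, take an out-branching whose root lies in the block of $G_i$.
Any other block can be entered only at its first vertex, and its path arcs are its
only forward arcs. So each of its vertices is internal, except possibly the last
vertex of the block preceding that of $G_i$. Hence at most one leaf lies outside
the block of $G_i$.

In the block of $G_i$, let $a'$ of the vertices $v_j$ and $b'$ of the vertices
$e_j$ be internal. Apart from $e_1$ and the root, each $e_j$ has as its parent
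either $e_{j-1}$ or an end of the edge $e_j$. So the $a'$ internal vertices cover
all but at most $b'+2$ edges of $G_i$, and $\tau\le a'+b'+2$. The block therefore
contains at most $a+b+1-a'-b'\le a+b-\tau+3$ leaves. This proves
(\ref{compose}).

Let $\Delta$ and $\gamma$ be as in Proposition~\ref{gapvc}, and define $\alpha$ by
$1/\alpha=1-\gamma/(2+\Delta)$. Suppose that $(G_1,\beta),\ldots,(G_p,\beta)$ are
instances of that gap problem with $a\ge8/\gamma$ and $0\le\beta\le a$. Put
$N=a+b-\beta$, so that $N\le(1+\Delta/2)a$. If some $\tau(G_i)\le\beta$, then
$\ell_s(D)\ge N$ by (\ref{compose}). Otherwise
\[
\ell_s(D)\ <\ N-\gamma a+4\ \le\ N-\gamma a/2\ \le\ N/\alpha.
\]

Assume that a polynomial $\alpha$-approximate kernel exists, and apply it to
$(D,k)$ with $k=a+b+4$. The output has size polynomial in $a$, independently of
$p$. An optimal solution of the output lifts to an out-branching of $D$. By the
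two bounds above, this out-branching has at least $N/\alpha$ leaves if and only if
some $\tau(G_i)\le\beta$.

This gives a protocol for the OR of $t(s)$ instances of SAT of length $s$. The
first player reduces each of them to the gap problem. Instances with $a<8/\gamma$,
$b=0$ or $\beta\notin[0,a]$ are solved directly. The rest are split into
$s^{O(1)}$ groups according to $(a,b,\beta)$, and an instance is duplicated if it
is alone in its group. For each group the first player builds $D$ and sends its
kernel. The second player returns an optimal solution, which the first player
lifts.

The cost is bounded by a polynomial in $s$ that does not depend on $t$. Taking $t$
to be a larger polynomial, Proposition~\ref{cwl} gives $\coNPpoly$. \qed
\end{proof}

\section{Discussion and Open Problems}

For every fixed $\eps>0$, we reduced {\sc Rooted} DMLOB to instances whose numbers
of vertices and arcs are linear in the optimum, at the loss of a factor $1+\eps$.
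Unless $\coNPpoly$, both the loss and the root are needed for a result of this
size (Remark~\ref{rem:exact} and Theorem~\ref{lowerth}). The unrooted problem can
still be handled by applying Theorem~\ref{mainth} to each possible root, which
produces at most $n$ instances of linear size.

Our arguments do not decide whether an exact kernel with $O(k)$ vertices exists.
In Lemma~\ref{shorten}, leaves are lost only in case (b). There, many vertices
near one end of a bipath are parents of special vertices, and an exact kernel
based on our approach would have to record the order in which they occur.

The in-degree in Theorem~\ref{mainth} is exponential in a power of $1/\eps$. The
exponential bound in Proposition~\ref{ftrs} is tight \cite{BCR}, but we need much
less than exact fault tolerance. Is there a $(1+\eps)$-approximate kernel with
$k\cdot(1/\eps)^{O(1)}$ arcs?

The most interesting question concerns approximation in polynomial time. For
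undirected graphs, the ratio 2 of Solis-Oba \cite{SO} was recently improved to
slightly below $3/2$ \cite{ZZ}. Is ratio 2 attainable on all digraphs? By
Theorem~\ref{mainth}, to obtain ratio $2+\eps$ it is enough to treat digraphs of
bounded in-degree in which a constant fraction of the vertices can be leaves. By
Lemma~\ref{smallcuts}, it is then enough to find a set that meets the cuts of
bounded size.

\end{document}
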